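\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\mfh}{{\mathfrak h}}
\newcommand{\gr}{{\mathtt g}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\YY}{{\mathbb Y}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\GD}{\Gamma^{\rm D}}
\newcommand{\GN}{\Gamma^{\rm N}}
\newcommand{\Hd}{\dot H^{1/2}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the well-posedness of F.~John's floating body problem in partially weighted spaces}
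\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lannes and Ming proved that the linear water waves equations around fixed, partially immersed objects are well posed in partially weighted spaces of any order, for all contact angles in $(0,\pi)$. We give a short and self-contained proof of their theorem. We extend the weighted derivative $\rho\dx$ to the fluid domain as an almost holomorphic vector field. A change of variables along its flow shows that the commutator of the Dirichlet-Neumann operator $G_0$ with $\rho\dx$ is $\rho'G_0$, up to a smoothing remainder. The theorem follows from this single identity and Duhamel's formula. The proof also shows that the norm of order $n$ grows at most like $t^n$.
\end{abstract}

\section{Introduction}

\subsection{General setting}

In the model of F.~John \cite{John}, small waves interact with a floating body through a potential flow in the domain that the fluid occupies at rest. This domain has a corner wherever the free surface meets a solid. The corners limit elliptic regularity, so that smooth data need not produce solutions that are smooth up to the contact points.

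For fixed objects in a two-dimensional fluid of finite depth, the Cauchy problem was solved by Lannes and Ming \cite{LM}. Their main theorem states that regularity of any order is propagated, with no smallness condition on the angles, if it is measured with a derivative $\rho\dx$ that degenerates at the corners. Freely floating objects were then treated by Ocqueteau and Tucsnak \cite{OT} for a heaving cylinder and by Lannes and Paulsen \cite{LP} for general shapes. Maity, Ocqueteau and Tucsnak \cite{MOT} proved well-posedness and local energy decay for a fixed object in infinite depth. To our knowledge, the original proof of the weighted theorem has remained the only one. We give here a much shorter proof, which uses no result of \cite{LM}.

\subsection{Statement of the problem}

The geometry is that of the main theorem of \cite{LM}.

\begin{assumption}\label{ass}
The fluid domain $\Omega\subset\{(x,z)\in\RR^2,\ z<0\}$ is the region between two disjoint simple curves, with the following properties.
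\begin{enumerate}
\item The upper curve consists of the sets $\cE_j\times\{0\}$, $1\le j\le N+1$, joined by $N\ge1$ smooth arcs lying in $\{z<0\}$ (the wetted arcs). The $\cE_j$ are open intervals with disjoint closures, ordered from left to right; $\cE_1$ and $\cE_{N+1}$ may be half-lines.
\item The lower curve is the graph of a smooth, bounded, negative function $b$ on the interval $(\inf\cE_1,\sup\cE_{N+1})$. It vanishes at a finite endpoint, and $\limsup b<0$ at an infinite one.
\item Near each corner, that is, each finite endpoint of some $\cE_j\times\{0\}$, the domain $\Omega$ coincides with a sector whose opening belongs to $(0,\pi)$.
\end{enumerate}
\end{assumption}

The free surface $\GD=\bigcup_j\cE_j\times\{0\}$ is identified with a subset of $\RR$, and $\GN$ is the union of the bottom and the wetted arcs. Given $\psi$ on $\GD$, let $\psi^\mfh$ be the harmonic function equal to $\psi$ on $\GD$ whose normal derivative vanishes on $\GN$, and let $G_0\psi=\dz\psi^\mfh|_{\GD}$. With $\gr>0$ denoting gravity, the surface elevation $\zeta$ and the surface potential $\psi$ solve
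\begin{equation}\label{John}
\begin{cases}
\dt\zeta-G_0\psi=f,\\
\dt\psi+\gr\zeta=g
\end{cases}
\quad\text{on }(0,T)\times\GD,
\qquad (\zeta,\psi)|_{t=0}=(\zeta^{\rm in},\psi^{\rm in}).
\end{equation}
We write this as $\dt U+\bA U=F$, $U(0)=U^{\rm in}$, where
$$
U=(\zeta,\psi),\qquad F=(f,g),\qquad \bA U=(-G_0\psi,\gr\zeta).
$$
We fix any smooth positive function $\rho$ on $\GD$ that equals the distance to the corner near each corner and is constant outside a bounded set. The weight of \cite[\S5.2]{LM} is of this kind. We set
$$
D=\rho\dx .
$$

\subsection{Presentation of the results}

Let $\XX$ be the energy space, in which $|U|_\XX^2=\gr\int_{\GD}\zeta^2+\int_\Omega|\nabla\psi^\mfh|^2$, and let $\YY^n$ be the space of those $U$ such that $D^j\bA^kU\in\XX$ for $j+k\le n$. The result, stated in full as Theorem~\ref{main}, is the following.

\begin{theorem*}
For every $n\in\NN$, problem \eqref{John} is well posed in $\YY^n$. In the absence of a source term, $|U(t)|_{\YY^n}\le(1+Ct)^n|U^{\rm in}|_{\YY^n}$.
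\end{theorem*}

Lannes and Ming explain why such a result should hold. In an infinite sector with $\rho=r$, one has $[G_0,D]=G_0$. Thus $DU$ solves the same system as $U$, with a source term controlled by $\bA U$. We keep this idea. Turning it into a proof raises two questions.

\medbreak\noindent
{\bf Question 1.} What replaces the identity $[G_0,D]=G_0$ in a general domain?
\medbreak

In \cite[\S5]{LM}, $D$ is extended to $\Omega$ as a vector field that preserves the Neumann condition, and all the powers of this field are commuted with the Laplacian. This yields bounds on $[D^j,G_0]\psi$ when it is tested against a function of the form $D\eta$. We use instead an explicit extension that almost satisfies the Cauchy-Riemann equations near the free surface. Since the Dirichlet integral is conformally invariant, we obtain
\begin{equation}\label{formal}
[G_0,D]=\rho'G_0+R,\qquad |D^jR\psi|_{L^2(\GD)}\le C_j\|\nabla\psi^\mfh\|_{L^2(\Omega)}\quad(j\in\NN).
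\end{equation}
The commutator is therefore an ordinary $L^2$ source term, as in the sector, and the higher commutators follow by algebra.

\medbreak\noindent
{\bf Question 2.} How does one show that $DU$ has finite energy?
\medbreak

In \cite[\S6.2]{LM}, the solution is regularized by $(1-\epsilon\dx\rho^2\dx)^{-1}$, which creates a second family of commutators to estimate. We replace $D$ by difference quotients along its flow. This is the form in which we prove \eqref{formal}, so no further estimate is needed.

Finally, we work modulo constants and define the domain of $\bA$ variationally. Well-posedness in $\XX$ then follows from the Riesz representation theorem, whether or not $\Omega$ is bounded. This replaces both the boundary estimates for the mixed problem and the space-time duality argument of \cite[\S\S3--4]{LM}. The embeddings of $\dom\bA$ and $\dom\bA^2$ into unweighted Sobolev spaces, also studied in \cite{LM}, are not part of the theorem; we neither use nor reprove them.

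The tools are classical. Almost holomorphic extensions go back to H\"ormander, and we use the truncated Taylor series found in \cite[\S2.2]{Davies}. Tangential difference quotients are due to Nirenberg \cite{Nirenberg}, and defining a commutator through a group is standard in Mourre theory \cite{ABG}. Formula \eqref{rellich} below is a weak, polarized form of the Rellich-Pohozaev identity, on which see \cite{GKLP}. For Dirichlet-Neumann operators defined by forms, see \cite{AtE}.

\subsection{Organization of the paper}

Section~\ref{secttrace} identifies the trace space and defines $G_0$. Section~\ref{sectenergy} solves \eqref{John} in the energy space. The identity \eqref{formal} is proved in Section~\ref{sectcomm}, and the theorem in Section~\ref{sectweighted}.

\subsection{Notations and classical facts}

We write $(\cdot,\cdot)$ and $|\cdot|_2$ for the scalar product and norm of $L^2(\GD)$, and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. Function spaces are real, and are taken over $\GD$ unless another set is indicated. The operator $D$ acts on distributions on the open set $\GD$, and componentwise on pairs. We use the following textbook facts; see \cite{Grisvard,McLean} for (F1) and (F2), \cite[\S\S2.2, 6.3]{Evans} and \cite[Chapter 4]{McLean} for (F3), and \cite[Chapter 1]{Pazy} for (F4).

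\begin{itemize}
\item[(F1)] Let $\mathcal O$ be a bounded connected Lipschitz open set. If $u\in L^1_{\rm loc}(\mathcal O)$ and $\nabla u\in L^2(\mathcal O)$, then $u\in H^1(\mathcal O)$. If $c$ is its mean, then
$\|u-c\|_{H^1(\mathcal O)}+|u-c|_{H^{1/2}(\partial\mathcal O)}\le C\|\nabla u\|_{L^2(\mathcal O)}$.

\item[(F2)] Let $I$ be a finite union of open intervals with disjoint closures. Then $C_c^\infty(I)$ is dense in $H^{1/2}(I)$, and there is a bounded extension operator $H^{1/2}(I)\to H^{1/2}(\RR)$.

\item[(F3)] If $w$ is harmonic in a disc $B(p,r)$, then $|\nabla^kw(p)|\le C_kr^{-k-1}\|w\|_{L^2(B(p,r))}$. Next, let $Q_\ell=(x_0-\ell,x_0+\ell)\times(-\ell,0)$ and $m\ge1$. If $q\in H^1(Q_{2\ell})$ vanishes on $\{z=0\}$ and $\Delta q\in H^{m-1}(Q_{2\ell})$, then $q\in H^{m+1}(Q_\ell)$ and
$$
\|\nabla q\|_{H^m(Q_\ell)}\le C_{m,\ell}\big(\|\Delta q\|_{H^{m-1}(Q_{2\ell})}+\|\nabla q\|_{L^2(Q_{2\ell})}\big).
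$$

\item[(F4)] Let $A$ be an operator in a Hilbert space such that $\langle AU,U\rangle=0$ on $\dom A$ and both $1+A$ and $1-A$ are onto. Then $A$ is closed and densely defined, and it generates a strongly continuous group of isometries.
\end{itemize}

\section{Traces and the Dirichlet-Neumann operator}\label{secttrace}

We check in \S\ref{secttr} that the space $\Hd$ of \cite{LM} is the trace space of
$$
\dot H^1(\Omega)=\{u\in L^1_{\rm loc}(\Omega),\ \nabla u\in L^2(\Omega)^2\},
$$
and we define $G_0$ in \S\ref{sectDN}. The trace theorem is due to \cite{LM}, and for strips to Strichartz \cite{Strichartz} and Leoni and Tice \cite{LT}. We deduce it from (F1) and Gagliardo's extension by averages.

\subsection{The trace theorem}\label{secttr}

For an interval $I$, let
$$
[\psi]_I^2=\iint_{I\times I}\frac{(\psi(x)-\psi(y))^2}{(x-y)^2}\dd x\dd y,
$$
where the integral is restricted to $|x-y|\le1$ if $I$ is unbounded. Let $\overline\psi_j$ be the mean of $\psi$ on $\cE_j$, or on a fixed bounded subinterval if $\cE_j$ is unbounded. The space $\Hd$ consists of the functions that are integrable on bounded subsets of $\GD$ and satisfy
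$$
|\psi|_{\Hd}:=\sum_{j=1}^{N+1}[\psi]_{\cE_j}+\sum_{j=1}^N|\overline\psi_{j+1}-\overline\psi_j|<\infty .
$$
This semi-norm vanishes exactly on the constants.

The contribution of the pairs $|x-y|>1$ to the double integral is controlled by the $L^2$ norm. Hence $L^2\cap\Hd=H^{1/2}$, with equivalent norms. Moreover, with $\GD_L=\GD\cap(-L,L)$,
\begin{equation}\label{poincare}
|\psi-\overline\psi_1|_{H^{1/2}(\GD_L)}\le C_L|\psi|_{\Hd}\qquad(L>0).
\end{equation}
Indeed, if $I\subset\cE_j$ has length at most $1$ and $\psi_I$ is the mean of $\psi$ on $I$, the Cauchy-Schwarz inequality gives $|\psi-\psi_I|_{L^2(I)}\le[\psi]_I\le[\psi]_{\cE_j}$. A finite chain of overlapping intervals then bounds $\psi-\overline\psi_j$ in $L^2(\cE_j\cap(-L,L))$, and $|\overline\psi_j-\overline\psi_1|\le|\psi|_{\Hd}$.

\begin{proposition}\label{proptrace}
The trace on $\GD$ of any $u\in\dot H^1(\Omega)$ belongs to $\Hd$ and has semi-norm at most $C\|\nabla u\|_2$. Conversely, every $\psi\in\Hd$ is the trace of some $u\in\dot H^1(\Omega)$ with $\|\nabla u\|_2\le C|\psi|_{\Hd}$.
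\end{proposition}

\begin{proof}
Take an integer $L$ such that the corners, the wetted arcs and the intervals defining the $\overline\psi_j$ lie in $\{|x|<L-1\}$. Applied to $\Omega\cap\{|x|<L\}$, (F1) bounds the trace of $u$, minus a constant, in $H^{1/2}(\GD_L)$. This controls the differences of the means and the contribution of the pairs $x,y\in\GD_L$. If $\cE_{N+1}$ is unbounded, there is $h>0$ such that $\Omega$ contains the rectangles $(k,k+2)\times(-h,0)$ for all integers $k\ge L-1$. We apply (F1) to these rectangles, with the same constant, and sum the squares. This controls the remaining pairs in $\cE_{N+1}$. We argue in the same way for $\cE_1$.

Conversely, let $\psi\in\Hd$; we may assume that $\overline\psi_1=0$. By \eqref{poincare} and (F2), $\psi|_{\GD_L}$ has an extension $\psi_0$ with $|\psi_0|_{H^{1/2}(\RR)}\le C|\psi|_{\Hd}$. Extend $\psi$ to $\RR$ by setting $\psi=\psi_0$ outside $\GD$. Two points at distance at most $1$ either lie in the same $\cE_j$ or both lie in $\{\psi=\psi_0\}$. Hence $[\psi]_\RR\le C|\psi|_{\Hd}$. For $0<\tau<1$, let $w(x,\tau)=\tau^{-1}\int_x^{x+\tau}\psi$. Then
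$$
\dx w=\frac{\psi(x+\tau)-\psi(x)}{\tau},\qquad
\partial_\tau w=\int_0^1\frac{\psi(x+\tau)-\psi(x+\tau-\sigma\tau)}{\tau}\dd\sigma .
$$
For $0<\sigma\le1$, a change of variables gives
$$
\int_0^1|\psi(\cdot+\sigma\tau)-\psi|^2_{L^2(\RR)}\frac{\dd\tau}{\tau^2}\le\sigma[\psi]_\RR^2 .
$$
Both derivatives of $w$ are thus bounded by $[\psi]_\RR$ in $L^2(\RR\times(0,1))$. Since $w(\cdot,\tau)\to\psi$ in $L^2_{\rm loc}(\RR)$ as $\tau\to0$, we can take $u(x,z)=w(x,-z/H)$, where $\Omega\subset\RR\times(-H,0)$.
\end{proof}

\subsection{The Dirichlet-Neumann operator}\label{sectDN}

By (F1) on the sets $\Omega\cap\{|x|<L\}$, the quotient $\dot H^1(\Omega)/\RR$ is a Hilbert space for $\|\nabla\cdot\|_2$. By Proposition~\ref{proptrace}, the space $H_{\rm D}$ of functions in $\dot H^1(\Omega)$ with zero trace on $\GD$ is identified with a closed subspace of it. By orthogonal projection, each $\psi\in\Hd$ has a unique extension $\psi^\mfh\in\dot H^1(\Omega)$ such that
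$$
\int_\Omega\nabla\psi^\mfh\cdot\nabla v=0\qquad(v\in H_{\rm D}).
$$
This is the variational solution of the mixed problem, and it is the extension of least energy. We set $a(\psi,\eta)=\int_\Omega\nabla\psi^\mfh\cdot\nabla\eta^\mfh$. Then
\begin{equation}\label{anyext}
a(\psi,\eta)=\int_\Omega\nabla\psi^\mfh\cdot\nabla v\qquad\text{for every }v\in\dot H^1(\Omega)\text{ with trace }\eta .
\end{equation}
By Proposition~\ref{proptrace}, $a(\psi,\psi)^{1/2}$ is equivalent to $|\psi|_{\Hd}$. The space $\Hd/\RR$, with the scalar product $a$, is isometric to the orthogonal complement of $H_{\rm D}$, so it is a Hilbert space.

We define $G_0\psi$ as the distribution $\eta\mapsto a(\psi,\eta)$ on $\GD$. By the density statement in (F2),
\begin{equation}\label{green}
a(\psi,\eta)=(G_0\psi,\eta)\qquad\text{if }G_0\psi\in L^2\text{ and }\eta\in H^{1/2}.
\end{equation}

\section{Well-posedness in the energy space}\label{sectenergy}

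We solve \eqref{John} modulo constants in \S\ref{sectgroup}, and restore the constant in \S\ref{sectbern}.

\subsection{The problem modulo constants}\label{sectgroup}

Let $\XX=L^2\times(\Hd/\RR)$, with the scalar product
$$
\langle(\zeta,\psi),(\eta,\varphi)\rangle=\gr(\zeta,\eta)+a(\psi,\varphi).
$$
We give $\bA$ its maximal domain, endowed with the graph norm:
$$
\dom\bA=\{(\zeta,\psi)\in\XX,\ \zeta\in H^{1/2},\ G_0\psi\in L^2\}.
$$
Let $F\in C([0,T];\XX)$. We call $U\in C([0,T];\XX)$ a \emph{solution with source $F$} if
\begin{equation}\label{mild}
U(t)-U(0)+\bA\int_0^tU=\int_0^tF\qquad(0\le t\le T).
\end{equation}
This is the system \eqref{John} in the sense of distributions, integrated in time, with the second equation read modulo constants. The two equations themselves force $\int_0^tU$ to lie in $\dom\bA$.

\begin{proposition}\label{propenergy}
The operator $\bA$ generates a strongly continuous group of isometries of $\XX$. For $U^{\rm in}\in\XX$ and $F\in C([0,T];\XX)$, there is a unique solution with source $F$ and initial value $U^{\rm in}$. It satisfies
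\begin{equation}\label{duhamel}
U(t)=e^{-t\bA}U^{\rm in}+\int_0^te^{-(t-\tau)\bA}F(\tau)\dd\tau,
\qquad |U(t)|_\XX\le|U^{\rm in}|_\XX+\int_0^t|F|_\XX .
\end{equation}
Moreover:\\
{\bf i.} If $U^{\rm in}\in\dom\bA$ and $F\in C([0,T];\dom\bA)$, then $U\in C([0,T];\dom\bA)$ and $\bA U$ is a solution with source $\bA F$.\\
{\bf ii.} If $U\in C^1([0,T];\XX)$, then $U\in C([0,T];\dom\bA)$ and $\dt U+\bA U=F$.
\end{proposition}

\begin{proof}
By \eqref{green}, $\langle\bA U,U\rangle=0$ on $\dom\bA$. Given $(f,g)\in\XX$, the Riesz theorem provides $\zeta\in H^{1/2}$ such that
$$
(\zeta,\eta)+\gr\,a(\zeta,\eta)=(f,\eta)\pm a(g,\eta)\qquad(\eta\in H^{1/2}).
$$
Then $\psi=g\mp\gr\zeta$ satisfies $\pm G_0\psi=\zeta-f\in L^2$. Thus $(\zeta,\psi)\in\dom\bA$ and $(1\pm\bA)(\zeta,\psi)=(f,g)$, so (F4) applies.

Duhamel's formula gives a solution because $\bA\int_0^te^{-\tau\bA}\dd\tau=1-e^{-t\bA}$. If $U$ is a solution with zero data, then $W=\int_0^tU$ satisfies $\dt W+\bA W=0$ and $W(0)=0$. Its norm is constant, so $W=0$ and $U=0$. Since $\bA$ is closed, we obtain {\bf i} by applying $\bA$ to Duhamel's formula, and {\bf ii} by differentiating \eqref{mild}.
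\end{proof}

\subsection{The Bernoulli constant}\label{sectbern}

Suppose that $\psi^{\rm in}$ and $g(t)$ are given as functions rather than classes. As is implicit in \eqref{John}, the mean $\overline g_1(t)$ is then taken to be integrable in time. By \eqref{poincare} and \eqref{mild},
\begin{equation}\label{bernoulli}
\psi(t)=\psi^{\rm in}+\int_0^t(g-\gr\zeta)
\end{equation}
is well defined in each $L^2(\GD_L)$ and represents the second component of $U(t)$. It is the only representative for which the second equation and the initial condition in \eqref{John} hold almost everywhere. This is the notion of solution used in \cite{LM} when $\GD$ is unbounded.

When $\GD$ is bounded, \cite{LM} requires the data and the solution to have zero mean. Taking $\eta=1$ in \eqref{green} shows that $G_0\int_0^t\psi$ has zero mean. Hence, if the data have zero mean, so does $\zeta(t)$ by \eqref{mild}, and so does $\psi(t)$ by \eqref{bernoulli}.

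The operators $\bA$ and $D$, and all the norms below, ignore constants added to $\psi$. In both cases it is therefore enough to work in the quotient space $\XX$.

\section{The commutator with the weighted derivative}\label{sectcomm}

In \S\ref{sectflow} we extend $D$ to a vector field whose flow preserves $\Omega$. We use this flow in \S\ref{sectidentity} to prove \eqref{formal}.

\subsection{An almost holomorphic extension of the weight}\label{sectflow}

Choose $\rho_0>0$ such that the discs $B({\rm c},\rho_0)$ centered at the corners ${\rm c}=(x_{\rm c},0)$ have disjoint closures, each $\Omega\cap B({\rm c},\rho_0)$ is a sector, and $\rho=|x-x_{\rm c}|$ on its horizontal side. Extend $\rho$ to a smooth function on $\RR$, bounded with all its derivatives, which is \emph{affine} on each interval $|x-x_{\rm c}|<\rho_0$. It therefore changes sign at the corners. By Assumption~\ref{ass}, there is $\delta\in(0,\rho_0)$ such that the part of $\GN$ outside the discs lies in $\{z\le-2\delta\}$. Let $\chi\in C_c^\infty(-2\delta,2\delta)$ be equal to $1$ on $[-\delta,\delta]$.

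For an integer $m\ge1$, define the vector field $V=(V_1,V_2)$ on $\RR^2$ by
\begin{equation}\label{defV}
V_1+{\rm i}V_2=\chi(z)\sum_{k=0}^m\rho^{(k)}(x)\frac{({\rm i}z)^k}{k!}.
\end{equation}
It is bounded with all its derivatives. It equals $(\rho,0)$ on $\{z=0\}$, it is the radial field $\pm\chi(z)(x-x_{\rm c},z)$ in $B({\rm c},\rho_0)$, and it vanishes on $\GN$ outside these discs. Thus $V$ vanishes at the corners and is tangent to the rest of $\partial\Omega$. Its flow $\Phi_s$ therefore preserves $\Omega$ and $\GD$. On $\GD$ it reduces to the flow $\phi_s$ of $\rho\dx$, which does not depend on $m$. Uniformly in space, for $|s|\le1$,
\begin{equation}\label{jac}
P_s:={\rm d}\Phi_s=I+s\,{\rm d}V+O(s^2),\qquad \phi_s'=1+s\rho'+O(s^2).
\end{equation}

The failure of the flow to be conformal is measured by the matrix
$$
M={\rm d}V+{\rm d}V^{\rm T}-(\operatorname{div}V)I=\begin{pmatrix}\alpha&\beta\\ \beta&-\alpha\end{pmatrix},
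\qquad \alpha+{\rm i}\beta=(\dx+{\rm i}\dz)(V_1+{\rm i}V_2).
$$
For $|z|\le\delta$, the sum obtained from \eqref{defV} telescopes to $\alpha+{\rm i}\beta=\rho^{(m+1)}(x)({\rm i}z)^m/m!$. Hence, for some constant matrix $M_0$,
\begin{equation}\label{propM}
M=z^m\rho^{(m+1)}(x)M_0\quad\text{for }|z|\le\delta,
\qquad\text{and}\qquad M=0\quad\text{in each }B({\rm c},\delta).
\end{equation}

For functions on $\GD$, we set
$$
S_sw=w\circ\phi_s,\qquad D_s=\frac{S_s-1}{s}\quad(0<|s|\le1).
$$

\begin{lemma}\label{lemflow}
The $S_s$ form a strongly continuous group on $L^2$ and on $\Hd/\RR$, hence on $H^{1/2}$ and on $\XX$. If $U$ and $DU$ belong to $\XX$, then $|D_sU|_\XX\le C|DU|_\XX$, and $D_sU\to DU$ in $\XX$ as $s\to0$.
\end{lemma}

\begin{proof}
Composition with the flow is bounded on $L^2(\GD)$ and on $L^2(\Omega)$, uniformly for $|s|\le1$. It is strongly continuous there, by density of compactly supported continuous functions. If $u=\psi^\mfh$, then $u\circ\Phi_s$ has trace $S_s\psi$. Its gradient $P_s^{\rm T}(\nabla u)\circ\Phi_s$ is bounded by $C\|\nabla u\|_2$ in $L^2(\Omega)$ and tends to $\nabla u$. The first assertion thus follows from Proposition~\ref{proptrace}. The second follows from the identity $D_sU=\int_0^1S_{\sigma s}DU\dd\sigma$, which holds in the sense of distributions.
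\end{proof}

\subsection{The commutator identity}\label{sectidentity}

The next proposition is the precise form of \eqref{formal}.

\begin{proposition}\label{propcomm}
There is a linear operator $R:\Hd/\RR\to L^2$ such that
\begin{equation}\label{estR}
|D^jR\psi|_2\le C_j|\psi|_{\Hd}\qquad(j\in\NN),
\end{equation}
with the following property. Let $\psi\in\Hd$ with $G_0\psi\in L^2$, let $\eta\in H^{1/2}$, and set
$$
B_s(\psi,\eta)=a(D_s\psi,\eta)-(D_sG_0\psi,\eta).
$$
Then $|B_s(\psi,\eta)|\le C(|\psi|_{\Hd}+|G_0\psi|_2)|\eta|_{H^{1/2}}$ for $0<|s|\le1$, and
$$
\lim_{s\to0}B_s(\psi,\eta)=(\rho'G_0\psi+R\psi,\eta).
$$
\end{proposition}

\begin{proof}
We compute the limit in Step 1. We then construct $R$ in Step 2 and estimate it in Steps 3 and 4. Throughout, $\psi\in\Hd$, $\eta\in H^{1/2}$, $u=\psi^\mfh$ and $v=\eta^\mfh$.

\medskip\noindent
{\bf Step 1.} Change of variables. We use \eqref{anyext} with the extensions $u\circ\Phi_s$ and $v\circ\Phi_{-s}$, and change variables by $\Phi_s$ in the second integral:
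\begin{align*}
a(S_s\psi,\eta)-a(\psi,S_{-s}\eta)
&=\int_\Omega\nabla(u\circ\Phi_s)\cdot\nabla v-\int_\Omega\nabla u\cdot\nabla(v\circ\Phi_{-s})\\
&=\int_\Omega\big(P_s^{\rm T}-(\det P_s)P_s^{-1}\big)\big((\nabla u)\circ\Phi_s\big)\cdot\nabla v .
\end{align*}
By \eqref{jac}, the matrix in the last integral is $sM+O(s^2)$. Therefore
\begin{equation}\label{rellich}
\lim_{s\to0}\frac{a(S_s\psi,\eta)-a(\psi,S_{-s}\eta)}{s}=\int_\Omega M\nabla u\cdot\nabla v,
\end{equation}
and the quotient is bounded by $C\|\nabla u\|_2\|\nabla v\|_2$. If $G_0\psi\in L^2$, then $(S_sG_0\psi,\eta)=(G_0\psi,\phi_{-s}'S_{-s}\eta)$, and \eqref{green} gives
$$
B_s(\psi,\eta)=\frac{a(S_s\psi,\eta)-a(\psi,S_{-s}\eta)}{s}+\Big(G_0\psi,\frac{1-\phi_{-s}'}{s}\,S_{-s}\eta\Big).
$$
This proves the bound on $B_s$, and the last term tends to $(\rho'G_0\psi,\eta)$.

It remains to find, for every $\psi\in\Hd$, a function $R\psi$ such that
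\begin{equation}\label{goal}
\int_\Omega M\nabla u\cdot\nabla v=(R\psi,\eta)\quad(\eta\in H^{1/2}),
\qquad |D^jR\psi|_2\le C\|\nabla u\|_2\quad(j\le m-1).
\end{equation}
Indeed, the left-hand side of \eqref{rellich} does not depend on $m$, so neither does $R\psi$, and \eqref{estR} follows for every $j$.

\medskip\noindent
{\bf Step 2.} Construction of $R$. Let $\nabla q$, with $q\in H_{\rm D}$, be the orthogonal projection of $M\nabla u$ onto $\nabla H_{\rm D}$ in $L^2(\Omega)^2$, and let
$$
E=(E_1,E_2)=M\nabla u-\nabla q .
$$
Then $\|\nabla q\|_2\le C\|\nabla u\|_2$, and $E$ is orthogonal to $\nabla H_{\rm D}$; in particular $\operatorname{div}E=0$. Since $\nabla v$ is orthogonal to $\nabla q$,
\begin{equation}\label{flux}
\int_\Omega M\nabla u\cdot\nabla v=\int_\Omega E\cdot\nabla\widetilde v
\qquad\text{for every }\widetilde v\in\dot H^1(\Omega)\text{ with trace }\eta .
\end{equation}
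Steps 3 and 4 show that $E$ is of class $H^1$ up to the boundary near each point of $\GD$, and that
$$
R\psi:=E_2|_{\GD}
$$
satisfies the estimate in \eqref{goal}. Grant this for the moment. If $\eta\in C_c^\infty(\GD)$, we take in \eqref{flux} a smooth $\widetilde v$ supported near the support of $\eta$. Green's formula then gives the identity in \eqref{goal}, which extends to $\eta\in H^{1/2}$ by density.

\medskip\noindent
{\bf Step 3.} Estimate away from the corners. Let $\Sigma$ be the set of points of $\GD$ at distance at least $\delta/2$ from the corners. Fix $0<\ell\le\delta/3$ such that, for every $x_0\in\Sigma$, the rectangle $Q_{3\ell}$ of (F3) lies in $\Omega$ and has its top side in $\GD$. For $p=(x,z)\in Q_{2\ell}$, the function $\nabla u$ is harmonic in $B(p,|z|/2)\subset Q_{3\ell}$, so
$$
|z|^{2k}|\nabla^{k+1}u(p)|^2\le\frac{C_k}{z^2}\int_{B(p,|z|/2)}|\nabla u|^2 .
$$
If $p'=(x',z')$ belongs to $B(p,|z|/2)$, then $|z|>\frac23|z'|$ and $p\in B(p',|z'|)$. Integrating in $p$ and using Fubini's theorem, we get
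$$
\|z^k\nabla^{k+1}u\|_{L^2(Q_{2\ell})}\le C_k\|\nabla u\|_{L^2(Q_{3\ell})}\qquad(k\in\NN).
$$
By \eqref{propM} and the Leibniz rule, each derivative of $M\nabla u$ of order at most $m$ is bounded on $Q_{2\ell}$ by $C\sum_{k\le m}|z^k\nabla^{k+1}u|$. Thus $\|M\nabla u\|_{H^m(Q_{2\ell})}\le C\|\nabla u\|_{L^2(Q_{3\ell})}$. Since $\Delta q=\operatorname{div}(M\nabla u)$ and $q=0$ on $\GD$, (F3) yields
$$
|R\psi|_{H^{m-1}(x_0-\ell,x_0+\ell)}\le C\|E\|_{H^m(Q_\ell)}
\le C\big(\|\nabla u\|_{L^2(Q_{3\ell})}+\|\nabla q\|_{L^2(Q_{3\ell})}\big),
$$
with $C$ independent of $x_0$. We sum the squares over a maximal $\ell$-separated set of points $x_0\in\Sigma$. The intervals cover $\Sigma$ and the rectangles have bounded overlap. As $\rho$ and its derivatives are bounded, we obtain $|D^jR\psi|_{L^2(\Sigma)}\le C\|\nabla u\|_2$ for $j\le m-1$.

\medskip\noindent
{\bf Step 4.} Estimate near a corner. Write $\Omega\cap B({\rm c},\delta)=\{0<r<\delta,\ 0<\theta<\omega\}$, where $\theta$ is measured from the free surface. In this sector $M=0$, so $E=-\nabla q$. The functions $\sin\lambda_k\theta$, with
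$$
\lambda_k=\Big(k+\frac12\Big)\frac\pi\omega\qquad(k\in\NN),
$$
form an orthogonal basis of $L^2(0,\omega)$; let $q_k(r)$ be the coefficients of $q$. For $\kappa\in C_c^\infty(0,\delta)$, the function $\kappa(r)\sin\lambda_k\theta$ belongs to $H_{\rm D}$, so its gradient is orthogonal to $E$. Since $q=0$ at $\theta=0$ and $\cos\lambda_k\omega=0$, this means that $(r\partial_r)^2q_k=\lambda_k^2q_k$. The solution $r^{-\lambda_k}$ has infinite energy. Hence
$$
q=\sum_{k\ge0}\gamma_k\Big(\frac r\delta\Big)^{\lambda_k}\sin\lambda_k\theta,
\qquad \frac\omega2\sum_{k\ge0}\lambda_k\gamma_k^2\le\|\nabla q\|_2^2 .
$$
In particular $q$ is smooth up to $\theta=0$ for $0<r<\delta$. On this side $D=\pm r\partial_r$, and
$$
R\psi=\frac1r\partial_\theta q=\frac1\delta\sum_{k\ge0}\gamma_k\lambda_k\Big(\frac r\delta\Big)^{\lambda_k-1}.
$$
Because $\omega<\pi$, we have $\lambda_k\ge\lambda_0>1/2$, so every term is square integrable at $r=0$. By the triangle and Cauchy-Schwarz inequalities,
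$$
|D^jR\psi|_{L^2(0<r<\delta/2)}
\le C\sum_{k\ge0}|\gamma_k|\frac{(1+\lambda_k)^{j+1}\,2^{-\lambda_k}}{\sqrt{2\lambda_k-1}}
\le C_j\|\nabla q\|_2 .
$$
Together with Step 3, this proves \eqref{goal}.
\end{proof}

\section{Well-posedness in partially weighted spaces}\label{sectweighted}

We recall the spaces of \cite{LM} in \S\ref{sectspaces}. We show in \S\ref{sectkey} that the equation can be differentiated with $D$, first once and then $n$ times. The theorem is proved in \S\ref{sectmain}.

\subsection{The spaces $\YY^n$ and $\WW^n_T$}\label{sectspaces}

For $n\in\NN$, let $\YY^n$ be the space of all $U\in\dom\bA^n$ such that $D^j\bA^kU\in\XX$ for $j+k\le n$, with the norm
$$
|U|_{\YY^n}=\sum_{j+k\le n}|D^j\bA^kU|_\XX .
$$
For functions of time, let
$$
\WW^n_T=\bigcap_{l=0}^nC^l([0,T];\YY^{n-l}),\qquad
\cN^n(U(t))=\sum_{l=0}^n|\dt^lU(t)|_{\YY^{n-l}} .
$$
By \eqref{poincare}, convergence in $\XX$ implies convergence in the sense of distributions of the representatives with $\overline\psi_1=0$. Thus $D$, on its maximal domain, is closed in $\XX$. Since $\bA$ is closed too, $\YY^n$ is a Banach space. Note also that
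\begin{equation}\label{recY}
|U|_{\YY^{n+1}}=|\bA U|_{\YY^n}+\sum_{j\le n+1}|D^jU|_\XX .
\end{equation}

\subsection{Differentiating the equation}\label{sectkey}

\begin{proposition}\label{propkey}
Let $U=(\zeta,\psi)\in C^1([0,T];\XX)$ be a solution with source $F$. Assume that $DU(0)\in\XX$ and $DF\in C([0,T];\XX)$. Then $DU$ belongs to $C([0,T];\XX)$ and is a solution with source
$$
\widetilde F=DF-(\rho'G_0\psi+R\psi,\,0).
$$
\end{proposition}

\begin{proof}
By Proposition~\ref{propenergy}, $U\in C([0,T];\dom\bA)$, so $\widetilde F\in C([0,T];\XX)$. Let $W=(W_1,W_2)$ be the solution with source $\widetilde F$ and initial value $DU(0)$. We fix $t$ and show that $DU(t)=W(t)$.

Let $Z^0\in\dom\bA$ and $Z(\tau)=e^{(t-\tau)\bA}Z^0$, so that $\partial_\tau Z+\bA Z=0$. Writing $Z=(\eta,\varphi)$, we have
\begin{align*}
\langle D_s\bA U,Z\rangle&=-\gr(D_sG_0\psi,\eta)+\gr\,a(D_s\zeta,\varphi),\\
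\langle D_sU,\bA Z\rangle&=-\gr(D_s\zeta,G_0\varphi)+\gr\,a(D_s\psi,\eta).
\end{align*}
Since $D_s\zeta\in H^{1/2}$, \eqref{green} shows that the sum of these two lines is $\gr B_s(\psi,\eta)$. The operator $D_s$ is bounded on $\XX$, so we can differentiate $\langle D_sU,Z\rangle$ in time and obtain
$$
\langle D_sU(t),Z^0\rangle=\langle D_sU(0),Z(0)\rangle+\int_0^t\big(\langle D_sF,Z\rangle-\gr B_s(\psi,\eta)\big)\dd\tau .
$$
By Lemma~\ref{lemflow}, Proposition~\ref{propcomm} and dominated convergence,
\begin{equation}\label{weaklim}
\lim_{s\to0}\langle D_sU(t),Z^0\rangle=\langle DU(0),Z(0)\rangle+\int_0^t\langle\widetilde F,Z\rangle\dd\tau=\langle W(t),Z^0\rangle .
\end{equation}
The last equality is Duhamel's formula for $W$.

On the other hand, $D_s\zeta(t)\to D\zeta(t)$ and $D_s\psi(t)\to D\psi(t)$ as distributions. Let $\xi\in C_c^\infty(\GD)$. Taking $Z^0=(\xi,0)$ in \eqref{weaklim} shows that $D\zeta(t)=W_1(t)$. If $\int_{\GD}\xi=0$, then $(\cdot,\xi)$ is a continuous linear form on $\Hd/\RR$ by \eqref{poincare}, so it equals $a(\cdot,\varphi^0)$ for some $\varphi^0$. As $G_0\varphi^0=\xi\in L^2$, we may take $Z^0=(0,\varphi^0)$. We find that $D\psi(t)-W_2(t)$ vanishes on all test functions of zero integral. It is therefore a single constant on $\GD$, and $DU(t)=W(t)$ in $\XX$.
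\end{proof}

To iterate this result, we define the operators $K_j$, which are formally the commutators $[G_0,D^j]$, by
\begin{equation}\label{defK}
K_0=0,\qquad K_{j+1}\psi=(D+\rho')K_j\psi+\rho'D^jG_0\psi+RD^j\psi .
\end{equation}
Explicitly, $K_j\psi=\sum_{l<j}(D+\rho')^{j-1-l}(\rho'D^lG_0\psi+RD^l\psi)$. All the functions $D^l\rho'$ are bounded, and $-D^lG_0\psi$ is the first component of $D^l\bA U$. Hence \eqref{estR} gives
\begin{equation}\label{estK}
|D^iK_j\psi|_2\le C\sum_{l<i+j}\big(|D^lU|_\XX+|D^l\bA U|_\XX\big)\qquad(i=0,1).
\end{equation}

\begin{proposition}\label{propiter}
Let $n\in\NN$, $U^{\rm in}\in\YY^n$ and $F\in C([0,T];\YY^n)$. Then the solution $U$ belongs to $C([0,T];\YY^n)$, and $D^nU$ is a solution with source $F_n=D^nF-(K_n\psi,0)$.
\end{proposition}

\begin{proof}
The case $n=0$ is Proposition~\ref{propenergy}. Assume the result at order $n$, and take data of order $n+1$. By point {\bf i} of Proposition~\ref{propenergy}, the induction hypothesis applies to both $U$ and $\bA U$, which therefore belong to $C([0,T];\YY^n)$. By \eqref{mild}, $U(t)=U^{\rm in}+\int_0^t(F-\bA U)$, so $U\in C^1([0,T];\YY^n)$.

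Thus $D^nU$ is a solution with source $F_n$ that belongs to $C^1([0,T];\XX)$, and $\dt D^nU=D^nF-D^n\bA U$. Point {\bf ii} of Proposition~\ref{propenergy} gives $\bA D^nU=F_n-\dt D^nU$, whose first component reads
$$
G_0D^n\psi=D^nG_0\psi+K_n\psi .
$$
Moreover $D^{n+1}U^{\rm in}\in\XX$, and $DF_n\in C([0,T];\XX)$ by \eqref{estK} with $i=1$. By Proposition~\ref{propkey}, $D^{n+1}U$ belongs to $C([0,T];\XX)$ and is a solution with source
$$
DF_n-\big(\rho'D^nG_0\psi+\rho'K_n\psi+RD^n\psi,\,0\big).
$$
By \eqref{defK}, this source is $F_{n+1}$. Finally, $U\in C([0,T];\YY^{n+1})$ by \eqref{recY}.
\end{proof}

\subsection{Main result}\label{sectmain}

\begin{theorem}\label{main}
Suppose that Assumption~\ref{ass} holds, and let $n\in\NN$ and $T>0$. For all $U^{\rm in}\in\YY^n$ and $F\in\WW^n_T$, problem \eqref{John} has a solution $U\in\WW^n_T$, which is unique in $C([0,T];\XX)$. It satisfies
\begin{equation}\label{mainest}
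\cN^n(U(t))\le(1+Ct)^n\Big(\cN^n(U(0))+\int_0^t\cN^n(F(\tau))\dd\tau\Big)\qquad(0\le t\le T),
\end{equation}
where $C$ depends only on $n$, $\Omega$, $\rho$ and $\gr$.
\end{theorem}

\begin{remark}
In view of \S\ref{sectbern}, this contains the main theorem of \cite[\S6.3]{LM}, for bounded and unbounded $\GD$. There the two terms on the right carry factors $1+tc_1(t)$ and $c_2(t)$, with unspecified continuous functions $c_1$ and $c_2$. By \eqref{mainest}, one can take the polynomials $c_2(t)=(1+Ct)^n$ and $c_1(t)=(c_2(t)-1)/t$.
\end{remark}

\begin{proof}
Existence and uniqueness in $C([0,T];\XX)$ are given by Proposition~\ref{propenergy}, and $U\in C([0,T];\YY^n)$ by Proposition~\ref{propiter}.

\medskip\noindent
{\bf Step 1.} Estimate in $\YY^n$. In this step we only use that $F\in C([0,T];\YY^n)$. Let $j+k\le n$. Since $\bA^kU$ is a solution with source $\bA^kF$, we can apply Proposition~\ref{propiter} to it at order $j$. By \eqref{duhamel} and \eqref{estK} with $i=0$,
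$$
|D^j\bA^kU(t)|_\XX\le|D^j\bA^kU^{\rm in}|_\XX+\int_0^t|D^j\bA^kF|_\XX
+C\sum_{l<j}\int_0^t\big(|D^l\bA^kU|_\XX+|D^l\bA^{k+1}U|_\XX\big).
$$
The terms in the last sum have total order at most $n$ and contain fewer than $j$ factors $D$. Set $y_{-1}=0$ and
$$
y_j(t)=\sum_{l\le j}\ \sum_{k\le n-l}|D^l\bA^kU(t)|_\XX,\qquad
d(t)=|U^{\rm in}|_{\YY^n}+\int_0^t|F|_{\YY^n}.
$$
Summing the above inequalities gives $y_j(t)\le d(t)+C\int_0^ty_{j-1}$ for $0\le j\le n$. Since $d$ is nondecreasing, induction on $j$ yields $y_j(t)\le(1+Ct)^jd(t)$. For $j=n$, this is
\begin{equation}\label{estY}
|U(t)|_{\YY^n}\le(1+Ct)^n\Big(|U^{\rm in}|_{\YY^n}+\int_0^t|F|_{\YY^n}\Big).
\end{equation}

\medskip\noindent
{\bf Step 2.} Time derivatives. By \eqref{recY}, $\bA$ is bounded from $\YY^{k+1}$ to $\YY^k$. Suppose that $U\in C^l([0,T];\YY^{n-l})$ for some $l<n$. Then $\dt U=F-\bA U$ belongs to $C^l([0,T];\YY^{n-l-1})$, so $U\in C^{l+1}([0,T];\YY^{n-l-1})$. By induction, $U\in\WW^n_T$.

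For $1\le l\le n$, we have $\dt^lU+\bA\dt^{l-1}U=\dt^{l-1}F$. Subtracting the value of this identity at $t=0$ shows that $\dt^lU$ satisfies \eqref{mild} with source $\dt^lF\in C([0,T];\YY^{n-l})$. We apply \eqref{estY} to $\dt^lU$ at order $n-l$ and sum over $0\le l\le n$. This gives \eqref{mainest}.
\end{proof}

\end{document}
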